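\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wb}{\omega_{\mathrm b}}
\newcommand{\wf}{\omega_{\mathrm f}}
\newcommand{\mb}{m_{\mathrm b}}
\newcommand{\mf}{m_{\mathrm f}}
\newcommand{\HI}{H_{\mathrm I}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Fs}{\mathscr F_{\mathrm s}}
\newcommand{\Fa}{\mathscr F_{\mathrm a}}
\newcommand{\D}{\mathsf D}
\newcommand{\one}{\mathbf 1}

\newtheorem{Th}{Theorem}
\newtheorem{Hypothesis}{Hypothesis}
\newtheorem{rk}{Remark}
\newtheorem{lem}{Lemma}[section]

\title{Ultraviolet Renormalisation of a fermion--boson toy model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We study the toy model of Alvarez and M\o ller, in which a scalar fermion field and a boson field interact through spatially cut off kernels of size $|q|^{-p}$, where $q$ is the boson momentum. We give a short proof that the Hamiltonian minus its ground state energy has a norm resolvent limit as the ultraviolet cutoff is removed. The proof switches on the interaction one momentum shell at a time and requires neither a resummation nor a formula for the counterterm. It works at any coupling strength for $p>\frac d2-1$, which includes the range $p>\frac d2-\frac34$ of the original theorem.

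\section{Introduction}

Some Hamiltonians of quantum field theory can be freed of their ultraviolet cutoff by subtracting a divergent constant. The classical example is the Nelson model \cite{Nel}, which can be treated by a dressing transformation or by interior-boundary conditions \cite{LS}. Another method, due to Hepp and Eckmann \cite{Hepp,Eck}, regroups the Neumann series of the resolvent so that the divergent terms meet their counterterms. Alvarez and M\o ller applied this method to a fermion--boson model with no conserved particle number. In \cite{AM1} they renormalised it for $p>\frac d2-\frac34$, by normal ordering and estimating blocks of up to three interaction terms. In \cite{AM2} they reached $p>\frac d2-1$, by means of a calculus for blocks of arbitrary length and recursively defined counterterms.

Our purpose is to derive both convergence theorems from one elementary induction. Its scheme is borrowed from the multiscale analysis that Pizzo devised for the infrared problem \cite{Piz}, see also \cite{BFP}: the interaction is added in slices of decreasing momentum, while a spectral gap of the order of the current momentum is maintained. The scheme was taken to the ultraviolet regime in \cite{BDP,DP}. The closest precedent is the work of Deckert and Pizzo \cite{DP}, who descend from the ultraviolet cutoff in this way to study the mass shell of a one-particle Yukawa model at weak coupling. Our addition is to run the induction for two Hamiltonians at once, and to compare them in a distance between resolvents that ignores additive constants. Each step increases this distance by at most a fixed factor, and that loss is absorbed by taking the shells thick enough.

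We now describe the model of \cite{AM1}. Let $d\geq1$ and $\mb,\mf>0$, and put
\[
\mathscr H=\Fs\bigl(L^2(\R^d)\bigr)\otimes\Fa\bigl(L^2(\R^d)\bigr),\qquad H_0=\dG(\wb)+\dG(\wf),
\]
where $\Fs$ and $\Fa$ are the symmetric and antisymmetric Fock spaces, $\wb(q)=\sqrt{q^2+\mb^2}$ and $\wf(k)=\sqrt{k^2+\mf^2}$. The boson operators $a(q),a^*(q)$ act on the first factor and obey the canonical commutation relations. The fermion operators $b(k),b^*(k)$ act on the second and obey the canonical anticommutation relations. By a \emph{kernel} we mean a pair $F=(F^{(1)},F^{(2)})$ of measurable functions on $\R^d\times\R^d$. For a square integrable kernel we set
\[
\HI(F)=\int\Bigl(F^{(1)}(k,q)\,b^*(k)a(q)+F^{(2)}(k,q)\,b^*(k)a^*(q)\Bigr)dk\,dq+\text{h.c.},\qquad H(F)=H_0+\HI(F).
\]
Given $p\in\R$, the kernel $G$ of the model is
\begin{equation}\label{eq:G}
G^{(1)}(k,q)=\frac{h^{(1)}(k,q)}{\wb(q)^p}\,g(k-q),\qquad G^{(2)}(k,q)=\frac{h^{(2)}(k,q)}{\wb(q)^p}\,g(k+q),
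\end{equation}
and the Hamiltonian with ultraviolet cutoff $\Lambda>0$ is
\begin{equation}\label{eq:HL}
H_\Lambda=H(G_\Lambda),\qquad G_\Lambda(k,q)=\chi(k/\Lambda)\,\chi(q/\Lambda)\,G(k,q).
\end{equation}
The assumptions are those of \cite{AM1}.

\begin{Hypothesis}\label{hyp:h}
Both $h^{(1)}$ and $h^{(2)}$ are bounded and measurable.
\end{Hypothesis}

\begin{Hypothesis}\label{hyp:chi}
The ultraviolet cutoff $\chi\colon\R^d\to[0,\infty)$ is bounded, measurable and compactly supported, and $\chi(k)\to\chi(0)=1$ as $k\to0$.
\end{Hypothesis}

\begin{Hypothesis}\label{hyp:g}
The function $g$, which implements the spatial cutoff, is bounded and measurable and vanishes outside the unit ball of $\R^d$.
\end{Hypothesis}

Under these assumptions $H_\Lambda$ is self-adjoint and bounded from below, see Theorem~\ref{th:sa}. The result we prove is the following.

\begin{Th}\label{th:main}
Suppose that Hypotheses~\ref{hyp:h}--\ref{hyp:g} hold and that $p>\frac d2-1$. Put $E_\Lambda=\inf\sigma(H_\Lambda)$. As $\Lambda\to\infty$, the operators $H_\Lambda-E_\Lambda$ converge in the norm resolvent sense to a self-adjoint operator $H\geq0$, and this operator is the same for every $\chi$.
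\end{Th}

For $p>\frac d2-\frac34$ this is \cite[Theorem~1]{AM1}, and in the stated range it is the main theorem of \cite{AM2}. What is new is the proof, which uses no result from either paper. It also gives a rate of convergence (Remark~\ref{rk:rate}). Unlike the method of \cite{AM1,AM2}, it does not produce a perturbative expression for the divergent part of $E_\Lambda$; the theorem does not call for one.

Section~\ref{sec:cutoff} contains the only estimate on creation and annihilation operators that we need. In Section~\ref{sec:proof} we show that the renormalised resolvent is a Lipschitz function of the kernel, and deduce Theorem~\ref{th:main}. The three abstract lemmas used there are proved in the appendices.

Throughout, $\widehat K=K-\inf\sigma(K)$ for a self-adjoint operator $K$ that is bounded from below. Inequalities between operators are meant in the sense of forms. For a kernel $F$ we write $|F|^2=|F^{(1)}|^2+|F^{(2)}|^2$ and
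\[
\|F\|_s=\biggl(\int\frac{|F(k,q)|^2}{\wb(q)^{2s}}\,dk\,dq\biggr)^{1/2}.
\]

\section{The Hamiltonian with Cutoffs}\label{sec:cutoff}

The following bound is standard; compare \cite[Theorem~2]{AM1}. We record that it only involves the energy of the bosons that take part in the interaction.

\begin{Th}\label{th:sa}
Let $Q\subset\R^d$ be measurable, let $T_Q=\dG(\one_Q\wb)$, and let $F$ be a square integrable kernel vanishing for $q\notin Q$. Then $\HI(F)$ is symmetric on $\mathscr D(T_Q^{1/2})$ and $T_Q^{1/2}$-bounded, and
\begin{equation}\label{eq:form}
\bigl|\langle\psi,\HI(F)\psi\rangle\bigr|\leq3\,\|F\|_{1/2}\,\|\psi\|\,\|T_Q^{1/2}\psi\|.
\end{equation}
Moreover, $H(F)$ is self-adjoint on $\mathscr D(H_0)$ and bounded from below.
\end{Th}

\begin{proof}
We have $\HI(F)=A+A^\dagger$, where $A=\int_QB(q)a(q)\,dq$, $A^\dagger=\int_QB(q)^*a^*(q)\,dq$ and
\[
B(q)=\int\Bigl(F^{(1)}(k,q)\,b^*(k)+\overline{F^{(2)}(k,q)}\,b(k)\Bigr)dk.
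\]
The norm of a smeared fermion operator is the $L^2$-norm of its test function, so $\|B(q)\|^2\leq2\int|F(k,q)|^2dk$. Let $\psi\in\mathscr D(T_Q^{1/2})$ have finitely many particles. By the Cauchy--Schwarz inequality,
\[
\|A\psi\|\leq\int_Q\|B(q)\|\,\|a(q)\psi\|\,dq\leq\sqrt2\,\|F\|_{1/2}\|T_Q^{1/2}\psi\|.
\]
The commutation relations and the same estimate give
\begin{align*}
\|A^\dagger\psi\|^2&=\int_Q\|B(q)^*\psi\|^2dq+\int_{Q\times Q}\bigl\langle B(q)^*a(q')\psi,B(q')^*a(q)\psi\bigr\rangle\,dq\,dq'\\
&\leq2\|F\|_0^2\|\psi\|^2+2\|F\|_{1/2}^2\|T_Q^{1/2}\psi\|^2.
\end{align*}
Both bounds extend to $\mathscr D(T_Q^{1/2})$ by density, and \eqref{eq:form} follows from $\langle\psi,\HI(F)\psi\rangle=2\,\mathrm{Re}\langle\psi,A\psi\rangle$. Since $T_Q\leq H_0$, the operator $\HI(F)$ is infinitesimally $H_0$-bounded, and the Kato--Rellich theorem \cite[Theorem~X.12]{RS} gives the last claim.
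\end{proof}

The theorem and its proof are unchanged if the two Fock spaces are built over subsets of $\R^d$, provided $F$ vanishes outside the product of these subsets.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We need three definitions. Let $K,K'$ be self-adjoint and bounded from below on the same Hilbert space. For $\mu>0$, their \emph{distance at scale $\mu$} is
\[
\D_\mu(K,K')=\sup_{\lambda\geq\mu}\ \lambda\,\bigl\|(\widehat K+\lambda)^{-1}-(\widehat{K'}+\lambda)^{-1}\bigr\|.
\]
We say that $K$ \emph{has gap} $\gamma>0$ if the spectral subspace of $\widehat K$ for $[0,\gamma)$ is one-dimensional. In that case $0$ is a simple eigenvalue of $\widehat K$ and $\sigma(\widehat K)\subset\{0\}\cup[\gamma,\infty)$. Finally, a kernel $F$ is \emph{admissible} if it is square integrable, compactly supported, and vanishes whenever $|k|<|q|-1$.

The next theorem is the heart of the matter. Its proof alternates between Lemma~\ref{lem:shell}, which controls the distance and the gap when a shell is added, and Lemma~\ref{lem:scale}, which uses the gap to pass to a lower scale.

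\begin{Th}\label{th:lip}
Let $\frac12\leq s<1$ and $M>0$. There is a $\mu>0$ such that all admissible kernels $F,F'$ with $\|F\|_s,\|F'\|_s\leq M$ satisfy
\[
\D_\mu\bigl(H(F),H(F')\bigr)\leq\frac2M\,\|F-F'\|_s.
\]
\end{Th}

\begin{proof}
Put $\rho=72^{1/(1-s)}$ and choose $\mu\geq\max\{1,\mb\}$ so large that
\begin{equation}\label{eq:mu}
3(5\rho)^{s-\frac12}\mu^{s-1}\leq\frac1{2M}.
\end{equation}
Let $\mu_j=\mu\rho^j$ for $j\geq0$. Primed objects below are defined with $F'$ in place of $F$.

\emph{The shells.} Set $Q_0=P_0=\R^d$ and, for $j\geq1$,
\[
Q_j=\{q:|q|\geq4\mu_j\},\qquad P_j=\{k:|k|\geq3\mu_j\}.
\]
Because $F$ is admissible and $4\mu_j-1\geq3\mu_j$, the kernel $F_j(k,q)=\one_{Q_j}(q)F(k,q)$ vanishes outside $P_j\times Q_j$. We may therefore define $K_j$ as the Hamiltonian with kernel $F_j$ on
\[
\mathscr H_j=\Fs\bigl(L^2(Q_j)\bigr)\otimes\Fa\bigl(L^2(P_j)\bigr).
\]
In particular $K_0=H(F)$. The exponential law for Fock spaces \cite[Chapter~3]{DG} gives a unitary identification, independent of $F$,
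\[
\mathscr H_j\cong\mathscr H_{j+1}\otimes\mathscr L_j,\qquad\mathscr L_j=\Fs\bigl(L^2(Q_j\setminus Q_{j+1})\bigr)\otimes\Fa\bigl(L^2(P_j\setminus P_{j+1})\bigr).
\]
We use the convention in which $b(k)$ becomes $b(k)\otimes1$ for $k\in P_{j+1}$ and $(-1)^N\otimes b(k)$ for $k\in P_j\setminus P_{j+1}$, where $N$ is the fermion number on $\mathscr H_{j+1}$. Then $\HI(F_{j+1})$ acts on the first factor only, and
\begin{equation}\label{eq:step}
K_j=K_{j+1}\otimes1+1\otimes T_j+V_j,\qquad V_j=\HI(F_j-F_{j+1}),
\end{equation}
where $T_j$ is the free Hamiltonian on $\mathscr L_j$. It annihilates the vacuum, and for $j\geq1$ it has gap $3\mu_j$. The sign $(-1)^N$ occurs only inside $V_j$, of which we need nothing but a bound.

\emph{The size of one shell.} As in Lemma~\ref{lem:shell}, let $[V]$ be the best constant in $|\langle\psi,V\psi\rangle|\leq[V]\,\|\psi\|\,\|(1\otimes T_j)^{1/2}\psi\|$. We apply \eqref{eq:form} on $\mathscr H_j$ with $Q=Q_j\setminus Q_{j+1}$. We have $T_Q\leq1\otimes T_j$, and $\wb\leq5\mu_{j+1}$ on $Q$. Hence, by \eqref{eq:mu} and $\rho^{s-1}=\frac1{72}$,
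\begin{equation}\label{eq:V}
\frac{[V_j]}{\sqrt{\mu_j}}\leq\frac{3(5\mu_{j+1})^{s-\frac12}}{\sqrt{\mu_j}}\,\|F\|_s=3(5\rho)^{s-\frac12}\mu_j^{s-1}\|F\|_s\leq\frac{72^{-j}}{2M}\,\|F\|_s.
\end{equation}
The same holds for $V_j'$ with $F'$, and for $V_j-V_j'$ with $F-F'$. In particular $[V_j],[V_j']\leq\frac12\sqrt{\mu_j}$, so Lemma~\ref{lem:shell} applies to \eqref{eq:step} at scale $\mu_j$ for every $j\geq0$.

\emph{The induction.} Choose $n\geq1$ with $F_n=F_n'=0$. Then $K_n=K_n'$ is the free Hamiltonian on $\mathscr H_n$ and has gap $2\mu_n$. Since $2\mu_{j+1}\geq3\mu_j$, Lemma~\ref{lem:shell}(a) shows by downward induction that $K_j$ and $K_j'$ have gap $2\mu_j$ for $1\leq j\leq n$.

Let $\Delta_j=\D_{\mu_j}(K_j,K_j')$. For $0\leq j<n$ we use Lemma~\ref{lem:shell}(b), followed by Lemma~\ref{lem:scale} at scale $\mu_{j+1}$ and by \eqref{eq:V}:
\[
\Delta_j\leq4\,\D_{\mu_j}(K_{j+1},K_{j+1}')+\frac{2\,[V_j-V_j']}{\sqrt{\mu_j}}\leq36\,\Delta_{j+1}+\frac{72^{-j}}M\,\|F-F'\|_s.
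\]
As $\Delta_n=0$, this yields
\[
\Delta_0\leq\frac{\|F-F'\|_s}M\sum_{j=0}^{n-1}\Bigl(\frac{36}{72}\Bigr)^j\leq\frac2M\,\|F-F'\|_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $p>\frac d2-1$, we can pick $s\in[\frac12,1)$ with $s>\frac d2-p$. Then, by \eqref{eq:G},
\[
\|G\|_s^2\leq\bigl(\|h^{(1)}\|_\infty^2+\|h^{(2)}\|_\infty^2\bigr)\,\|g\|_{L^2}^2\int\wb(q)^{-2p-2s}\,dq<\infty.
\]
The kernels $G_\Lambda$ in \eqref{eq:HL} are bounded and compactly supported, and they are admissible by Hypothesis~\ref{hyp:g}. By Hypothesis~\ref{hyp:chi}, $|G_\Lambda|\leq\|\chi\|_\infty^2|G|$ and $G_\Lambda\to G$ pointwise, so that $\|G_\Lambda-G\|_s\to0$ by dominated convergence. Theorem~\ref{th:lip}, with any $M>\|\chi\|_\infty^2\|G\|_s$, gives a $\mu$ for which
\begin{equation}\label{eq:cauchy}
\D_\mu(H_\Lambda,H_{\Lambda'})\leq\frac2M\,\|G_\Lambda-G_{\Lambda'}\|_s\longrightarrow0\qquad(\Lambda,\Lambda'\to\infty).
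\end{equation}
Lemma~\ref{lem:limit} now provides the norm resolvent limit $H\geq0$ of $\widehat{H_\Lambda}=H_\Lambda-E_\Lambda$.

Let $\chi'$ be a second cutoff, with kernels $G_\Lambda'$, and take $M$ large enough for both cutoffs. Since $G_\Lambda$ and $G'_\Lambda$ both tend to $G$ in $\|\cdot\|_s$, Theorem~\ref{th:lip} gives $\D_\mu(H(G_\Lambda),H(G_\Lambda'))\to0$. The two limits thus have the same resolvent at $-\mu$, and they coincide.
\end{proof}

\begin{rk}\label{rk:rate}
Letting $\Lambda'\to\infty$ in \eqref{eq:cauchy} gives
\[
\bigl\|(H_\Lambda-E_\Lambda+\mu)^{-1}-(H+\mu)^{-1}\bigr\|\leq\frac2{\mu M}\,\|G_\Lambda-G\|_s.
\]
If $\chi=1$ near the origin, the right-hand side is $O(\Lambda^{\frac d2-p-s})$. Taking $s$ close to $1$ and using \eqref{eq:id} below, we obtain the rate $O(\Lambda^{-\varepsilon})$ for every $\varepsilon<p+1-\frac d2$, at any fixed spectral parameter outside $[0,\infty)$.
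\end{rk}

\appendix

\section{Resolvent Estimates}

Let $\mathscr K$ and $\mathscr L$ be separable Hilbert spaces. Let $K,K'$ be self-adjoint and bounded from below on $\mathscr K$, and let $T\geq0$ be self-adjoint on $\mathscr L$, with $T\Omega=0$ for some unit vector $\Omega$. We use the same letters for the corresponding operators on $\mathscr K\otimes\mathscr L$. For a symmetric, $T^{1/2}$-bounded operator $V$ on $\mathscr D(T^{1/2})\subset\mathscr K\otimes\mathscr L$, let $[V]$ be the best constant in
\[
|\langle\psi,V\psi\rangle|\leq[V]\,\|\psi\|\,\|T^{1/2}\psi\|.
\]

\begin{lem}\label{lem:shell}
Let $\mu>0$, and let $V,V'$ be two such operators with $[V],[V']\leq\frac12\sqrt\mu$. Put $H=K+T+V$ and $H'=K'+T+V'$.
\begin{enumerate}
\item[\textup{(a)}] If $K$ has gap $3\mu$ on $\mathscr K$ and $T$ has gap $3\mu$ on $\mathscr L$, then $H$ has gap $2\mu$.
\item[\textup{(b)}] With no assumption on gaps, $\D_\mu(H,H')\leq4\,\D_\mu(K,K')+2\mu^{-1/2}\,[V-V']$.
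\end{enumerate}
\end{lem}

\begin{proof}
Adding constants to $K$ and $K'$ affects neither claim, so we assume $\inf\sigma(K)=\inf\sigma(K')=0$. By the Kato--Rellich theorem, $H$ and $H'$ are self-adjoint on the domains of $K+T$ and $K'+T$. From $2\sqrt\mu\,\|\psi\|\|T^{1/2}\psi\|\leq\langle\psi,(T+\mu)\psi\rangle$ we get
\begin{equation}\label{eq:rel}
\pm V,\ \pm V'\leq\tfrac14(T+\mu),\qquad\pm(V-V')\leq\delta\,(T+\mu),\qquad\text{where }\delta=\frac{[V-V']}{2\sqrt\mu}.
\end{equation}
Both $T$ and $V$ have expectation zero in every vector $u\otimes\Omega$. Hence $E=\inf\sigma(H)\leq0$, while $E\geq-\frac\mu4$ by \eqref{eq:rel}. The same bounds hold for $E'=\inf\sigma(H')$.

(a) The operator $K+T$ has gap $3\mu$, and $\widehat H\geq H\geq\frac34(K+T)-\frac\mu4$. So $\widehat H\geq2\mu$ on the vectors orthogonal to the ground state of $K+T$. By the min-max principle \cite[Theorem~XIII.1]{RS}, the spectral subspace of $\widehat H$ for $[0,2\mu)$ has dimension at most one. It is not zero, since $0\in\sigma(\widehat H)$.

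(b) For $\lambda\geq\mu$ define the bounded operators
\[
S=(T+\lambda)^{-1/2},\qquad X=(T+\lambda)(K+T+\lambda)^{-1},\qquad W=SVS,
\]
and likewise $X'$ and $W'$. By \eqref{eq:rel}, $\|W\|,\|W'\|\leq\frac14$ and $\|W-W'\|\leq\delta$. In a spectral representation of $T$, the operator $X$ has fibres $(t+\lambda)(K+t+\lambda)^{-1}$ with $t\geq0$. Therefore
\[
\|X\|,\|X'\|\leq1,\qquad\|X-X'\|\leq\D_\mu(K,K').
\]
Since $(K+T+\lambda)^{-1}=SXS$, the second resolvent identity says that $Y=S^{-1}(H+\lambda)^{-1}$ satisfies $Y=XS-XWY$. Thus
\[
(H+\lambda)^{-1}=S(1+XW)^{-1}XS,\qquad(H'+\lambda)^{-1}=SX'(1+W'X')^{-1}S,
\]
where the second formula is the adjoint of the primed version of the first. Subtracting, we find
\[
(H+\lambda)^{-1}-(H'+\lambda)^{-1}=S(1+XW)^{-1}\bigl(X-X'+X(W'-W)X'\bigr)(1+W'X')^{-1}S.
\]
As $\|S\|^2\leq\lambda^{-1}$ and $(\frac43)^2\leq2$, it follows that
\begin{equation}\label{eq:eta}
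\bigl\|(H+\lambda)^{-1}-(H'+\lambda)^{-1}\bigr\|\leq\frac\eta\lambda\quad\text{for all }\lambda\geq\mu,\qquad\text{where }\eta=2\bigl(\D_\mu(K,K')+\delta\bigr).
\end{equation}

It remains to subtract the ground state energies. By symmetry we may assume $E\leq E'$. The two resolvents in \eqref{eq:eta} have norms $(E+\lambda)^{-1}$ and $(E'+\lambda)^{-1}$, so
\[
E'-E\leq(E+\lambda)(E'+\lambda)\,\frac\eta\lambda\leq\lambda\eta.
\]
Now write
\begin{align*}
(\widehat H+\lambda)^{-1}-(\widehat{H'}+\lambda)^{-1}&=\Bigl((H+\lambda-E)^{-1}-(H'+\lambda-E)^{-1}\Bigr)\\
&\quad+\Bigl((\widehat{H'}+\lambda+E'-E)^{-1}-(\widehat{H'}+\lambda)^{-1}\Bigr).
\end{align*}
The first term has norm at most $\eta/\lambda$, by \eqref{eq:eta} at the point $\lambda-E\geq\lambda$. The second has norm at most $(E'-E)/\lambda^2\leq\eta/\lambda$. Hence $\D_\mu(H,H')\leq2\eta$, which is the claim.
\end{proof}

The two remaining lemmas use a familiar identity. If $A,A'\geq0$ are self-adjoint, $\mu>0$, and $-z$ lies in both resolvent sets, then
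\begin{equation}\label{eq:id}
(A+z)^{-1}-(A'+z)^{-1}=\frac{A+\mu}{A+z}\,\Bigl((A+\mu)^{-1}-(A'+\mu)^{-1}\Bigr)\,\frac{A'+\mu}{A'+z}.
\end{equation}
Indeed, the right-hand side equals $(A+z)^{-1}\frac{A'+\mu}{A'+z}-\frac{A+\mu}{A+z}(A'+z)^{-1}$, and it suffices to insert $\frac{x+\mu}{x+z}=1+\frac{\mu-z}{x+z}$.

\begin{lem}\label{lem:scale}
If $K$ and $K'$ have gap $2\mu$, then $\D_\nu(K,K')\leq9\,\D_\mu(K,K')$ for every $\nu>0$.
\end{lem}

\begin{proof}
Because of the gap, the function
\[
\Phi(z)=z(\widehat K+z)^{-1}-z(\widehat{K'}+z)^{-1}
\]
is holomorphic for $|z|<2\mu$, with a removable singularity at $0$. If $|z|=\mu$ and $x\in\{0\}\cup[2\mu,\infty)$, then $|x+\mu|\leq3|x+z|$. So \eqref{eq:id} gives $\|\Phi(z)\|\leq9\|\Phi(\mu)\|$ on the circle $|z|=\mu$. By the maximum principle, $\|\Phi(\lambda)\|\leq9\,\D_\mu(K,K')$ for $0<\lambda\leq\mu$. For $\lambda\geq\mu$ this bound holds by the definition of $\D_\mu$.
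\end{proof}

\section{Construction of the Limit}

The last step is the usual pseudo-resolvent argument, see \cite[Section~VIII.1]{Kato}. The limit is densely defined because $\D_\mu$ controls all large $\lambda$ at once.

\begin{lem}\label{lem:limit}
Let $H_\Lambda$, $\Lambda>0$, be self-adjoint and bounded from below, and suppose that $\D_\mu(H_\Lambda,H_{\Lambda'})\to0$ as $\Lambda,\Lambda'\to\infty$ for some $\mu>0$. Then $\widehat{H_\Lambda}$ converges in the norm resolvent sense to a self-adjoint operator $H\geq0$.
\end{lem}

\begin{proof}
For $\lambda\geq\mu$, the operators $R_\Lambda(\lambda)=(\widehat{H_\Lambda}+\lambda)^{-1}$ have a norm limit $R(\lambda)$ with $0\leq R(\lambda)\leq\lambda^{-1}$, and
\[
\varepsilon_\Lambda=\sup_{\lambda\geq\mu}\lambda\|R_\Lambda(\lambda)-R(\lambda)\|\longrightarrow0.
\]
The first resolvent identity passes to the limit: $R(\lambda)=\bigl(1+(\mu-\lambda)R(\lambda)\bigr)R(\mu)$. If $R(\mu)\psi=0$, then $R(\lambda)\psi=0$ for all $\lambda\geq\mu$, and so
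\[
\|\psi\|=\lim_{\lambda\to\infty}\|\lambda R_\Lambda(\lambda)\psi\|\leq\varepsilon_\Lambda\|\psi\|
\]
for every $\Lambda$. Thus $\psi=0$, and $R(\mu)$ is injective. Consequently $H=R(\mu)^{-1}-\mu$ is self-adjoint and non-negative, and $(\widehat{H_\Lambda}+\mu)^{-1}\to(H+\mu)^{-1}$ in norm. By \eqref{eq:id}, the convergence extends to $(\widehat{H_\Lambda}+z)^{-1}$ for every $z\in\mathbb C\setminus(-\infty,0]$.
\end{proof}

\end{document}
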